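\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\Crefname{observation}{Observation}{Observations}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\title{Constant-Time Dynamic Edge Coloring,\\via One Lossy Split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a $(1+\epsilon)\Delta$ edge coloring
of a fully dynamic graph can be maintained in $\poly(1/\epsilon)$ worst-case
expected time per update against an oblivious adversary, whenever
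$\Delta\ge\Delta_\epsilon=O(\epsilon^{-2}\log^4(2/\epsilon))$. This theorem, with
threshold $\widetilde O(1/\epsilon^2)$, is due to Ghaffari and Peng (GP).

GP reduce the degree through a hierarchy of bipartitions, and the hardest part
of their proof is maintaining that hierarchy without visiting all its levels. We
use no hierarchy. We split the edges once, at random, and reject those that land
in an overloaded class. The Lov\'asz Local Lemma (LLL) is asked only to keep the
number of rejected edges small at every vertex. The same principle handles the
resulting low-degree graphs, where we treat an entire nibble as one LLL
instance. In both cases, failures are rare enough to be repaired by brute force.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simpler proof that near-optimal edge colorings can be
maintained in constant expected time. We first recall the theorem and its known
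proof, then explain what we change, and close the section with related work and
the sources of our tools.

\subsection{Context and our contribution}

A simple graph of maximum degree $\Delta$ needs $\Delta$ edge colors, and by
Vizing's theorem one more suffices. For dynamic $n$-vertex graphs,
Bhattacharya, Costa, Panski, and Solomon (BCPS)~\cite{BCPS24} achieved
$(1+\epsilon)\Delta$ colors with $\poly(1/\epsilon)$ expected update time when
$\Delta\ge(\log n/\epsilon^4)^{\Theta(\log(1/\epsilon)/\epsilon)}$, and asked
whether this condition could be weakened. Ghaffari and Peng (GP)~\cite{GP26}
recently replaced it by a threshold $\widetilde O(1/\epsilon^2)$ that does not
involve $n$.

GP's proof has three parts. The first is a dynamic algorithm for the Lov\'asz
Local Lemma (LLL). The second applies it to each round of the nibble of Chang et
al.~\cite{CHL20}, whose analysis is imported, to get $\poly(\Delta)$ update time.
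The third and longest part~\cite[Sections~5--7]{GP26} reduces the degree to
$\poly(1/\epsilon)$. It uses $O(\log\Delta)$ levels of bipartitions based on
shattering~\cite{HMN22}, an implicit representation of these levels, a bottom-up
search for failures, and a witness argument across all levels.

\paragraph{Our main result.}
We prove GP's theorem in full, with a slightly smaller threshold.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$. There is a threshold
$\Delta_\epsilon=O(\epsilon^{-2}\log^4(2/\epsilon))$ such that, for every given
$\Delta\ge\Delta_\epsilon$, a randomized algorithm maintains a proper edge
coloring with at most $(1+\epsilon)\Delta$ colors of a simple graph that
undergoes edge insertions and deletions and always has maximum degree at most
$\Delta$. Against an oblivious adversary, the expected time of every single
update is $\poly(1/\epsilon)$.
\end{theorem}

The coloring is always proper and within the stated palette. The proof assumes
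nothing beyond elementary probability and hash tables.

\paragraph{Our method, and technical contributions.}
We work with local random rules that may \emph{reject} edges. If each vertex has
at most $b$ rejected edges, these edges can be colored greedily with $3b$ extra
colors. So the only event we ever need to prevent is that some vertex has too
many rejected edges. We keep GP's three-part plan, and this viewpoint shortens
each part.

\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item \textbf{Dynamic LLL by recomputation.}
Following GP, we maintain the result of the resampling algorithm of Chung,
Pettie, and Su~\cite{CPS17} under fixed randomness. GP store its transcript and
trace changes through it. We rerun it from scratch in a ball around the update,
whose radius is found by one stopping test.

\item \textbf{One LLL instance for the whole nibble.}
We run the nibble with no repairs between rounds and apply (I) once, to its final
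output. No sequence of LLL instances has to be composed. We use a version of the
nibble of Alon, Kim, and Spencer~\cite{AKS97} that is short enough to analyze in
full.

\item \textbf{Lossy splitting.}
One random partition, with overloaded classes rejected, reduces any degree to
$\poly(1/\epsilon)$. This is the main simplification: \Cref{lem:split} replaces
the whole third part of GP's proof.
\end{enumerate}

\paragraph{Two comments on the comparison.}
\textbf{(A)} We need $\epsilon\ge C_0\log^2\Delta/\sqrt\Delta$ for a constant
$C_0$, whereas GP inherit $\epsilon=\omega(\log^{2.5}\Delta/\sqrt\Delta)$
from~\cite{CHL20}. The exponent in our update time is large, and we have not
optimized it.
\textbf{(B)} Some of GP's auxiliary results are stronger than ours in ways that
\Cref{thm:main} does not need. Their LLL solver accepts general batches of clause
changes, and their splitting takes $O(1)$ time where our bound is
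$O(\epsilon^{-3})$.

\subsection{Other Related Work}

\paragraph{Dynamic edge coloring.}
Duan, He, and Zhang~\cite{DHZ19} obtained $\poly(\log n,1/\epsilon)$ update time
for large degrees, and Christiansen~\cite{Chr23} did so without that restriction.
Bhattacharya, Grandoni, and Wajc~\cite{BGW21} used the nibble to bound recourse.
BCPS already maintain a static algorithm under fixed randomness, partition the
edges in one random step (following~\cite{KLS22}), and give failed edges to the
folklore greedy algorithm. They bound the degree of the failed edges at all
vertices with high probability, which makes their threshold depend on $n$.

\paragraph{Algorithmic LLL.}
Resampling tables and witness trees are due to Moser and Tardos~\cite{MT10}. Our
\Cref{lem:tail} is a crude form of the analysis in~\cite{CPS17}, reproved for
completeness. Resampling inside a ball also underlies the local computation
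algorithms of Achlioptas, Gouleakis, and Iliopoulos~\cite{AGI20}. Haeupler et
al.~\cite{HMR26} give a dynamic LLL with amortized bounds against adaptive
adversaries.

\paragraph{The nibble.}
The method goes back to R\"odl~\cite{Rod85}. It reaches
$\Delta+\widetilde O(\sqrt\Delta)$ edge colors in the work of Molloy and
Reed~\cite{MR00} and of Chang et al.~\cite{CHL20}. From~\cite{AKS97} we take
bites of constant size, deliberate waste that equalizes survival probabilities,
and a martingale inequality of which \Cref{lem:concentration} is a variant (see
also Kahn~\cite{Kah96}). Our dummies play the role of the imaginary edges
of~\cite{CHL20}. The plan of showing that the effect of an update grows by only a
constant factor per round is GP's.

\section{Technical Overview}

\subsection{Dynamic Lov\'asz Local Lemma}

Consider a random rule that looks to distance $r$ and fails at each vertex with
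probability $p\le\Delta^{-Kr}$, for a large constant $K$. Resampling removes all
failures. In $t$ stages of resampling, the effect of an update travels distance
$O(rt)$, so recomputing everything it could have touched costs $\Delta^{O(rt)}$.
The probability that $t$ stages are needed near the update is at most
$(\Delta^{O(r)}p)^t$. Brute force therefore has constant expected cost, and it
remains only to maintain the rule itself, \emph{ignoring failures}.

\subsection{Edge Coloring: Small Degrees}

The nibble has $O(\log\Delta)$ rounds, so it is a rule of radius
$r=O(\log\Delta)$. Allowing each count to stray by $O(\log\Delta)$ standard
deviations makes its failure probability at most $\Delta^{-Kr}$, at the price of
$O(\sqrt\Delta\log^2\Delta)$ rejected edges per vertex. In each round, an object
affected by an update takes part in $O(D)$ possible proposals, each made with
probability $1/D$, where $D$ is the current degree bound. The expected number of
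affected objects thus stays below $2^{O(\log\Delta)}=\poly(\Delta)$.

\subsection{Edge Coloring: Lossy Splitting}

Give each edge one of about $(1+\epsilon)\Delta/D$ classes at random, where
$D=\poly(1/\epsilon)$. When $\Delta$ is huge, a vertex of degree $\Delta$ is very
likely to have more than $D$ edges in \emph{some} class, so the LLL cannot
directly forbid this. Accordingly, GP use such a partition only after their
hierarchy has brought the degree down to $\exp(\poly(1/\epsilon))$. However,
overloaded classes hold only an $O(\epsilon)$ fraction of the edges at a vertex
in expectation, and this fraction becomes \emph{more} concentrated as $\Delta$
grows. We reject these edges and apply the LLL to their number.

\section{Dynamic Lov\'asz Local Lemma}\label{sec:lll}

In this section, we turn a local rule that rarely fails into a dynamic algorithm
that never fails.

\subsection{Model and Main Result}

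All graphs are simple, have vertices in $[n]$, and have maximum degree at most
$\Delta$, where $\Delta\ge2$. The dynamic graph starts with no edges, and its
updates are fixed in advance. \emph{Update time} means a bound on the expected
time of each update, including the time to list the changes to the output. We use
a word RAM that can draw uniform random integers, and hash tables with constant
expected time per operation. Records and random choices are created when first
accessed. Logarithms are natural. The ball $B(x,r)$ consists of the at most
$\Delta^{r+1}$ vertices within distance $r$ of $x$.

\begin{definition}[Local rule]\label{def:rule}
Each vertex has a \emph{label}, drawn independently from a distribution that does
not depend on the graph. Let $r,b\ge1$ be integers. A \emph{local rule} of radius
$r$ and tolerance $b$ gives each edge of a labeled graph an \emph{outcome}, which
is either a value or ``rejected.'' The outcomes of the edges at $x$ must be
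determined by the labeled subgraph induced by $B(x,r)$, and be computable from it
in $\poly(\Delta^r)$ time. A vertex is \emph{bad} if more than $b$ of its edges
are rejected.
\end{definition}

The \emph{failure probability} of a rule is the maximum, over graphs and
vertices, of the probability that the vertex is bad. A \emph{plain algorithm} for
the rule maintains its outcomes under one random labeling that never changes,
whether or not there are bad vertices.

\begin{theorem}\label{thm:lll}
There is a constant $K\ge8$, depending only on the polynomial in
\Cref{def:rule}, for which the following holds. Suppose a local rule of radius
$r$ and tolerance $b$ has failure probability at most $\Delta^{-Kr}$ and a plain
algorithm with update time $T\ge1$. Then, with update time $O(T)$, we can
maintain
\begin{itemize}
\item the outcomes of the rule under some labeling with no bad vertex, and
\item a proper coloring of the rejected edges with $3b$ colors.
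\end{itemize}
\end{theorem}

Write $p=\Delta^{-Kr}$ and $d=\Delta^{4r+1}$. Since $K\ge8$, we have $4dp\le1/2$.

\subsection{The Static Algorithm}

We use the algorithm of~\cite{CPS17}. Each vertex has an infinite table of
independent labels and a pointer to its current label, initially the first one.
In \emph{stage} $t=1,2,\ldots$, a vertex $x$ is \emph{selected} if it is the
smallest bad vertex in $B(x,2r)$. The balls $B(x,r)$ of the selected vertices are
disjoint, and every pointer in these balls advances by one. The algorithm has
\emph{terminated} once no vertex is bad; later stages do nothing. Let $\ell(x)$
be the last stage at whose start $x$ is bad, or $0$ if $x$ is never bad.

\begin{observation}\label{obs:local}
The pointer of $y$ after stage $t$ is determined by the subgraph induced by
$B(y,4rt)$ and the tables of its vertices.
\end{observation}
\begin{proof}
Whether this pointer moves in a stage depends on which vertices of $B(y,r)$ are
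selected, hence on which vertices of $B(y,3r)$ are bad, hence on the current
labeled subgraph on $B(y,4r)$. Now induct on $t$.
\end{proof}

\begin{lemma}\label{lem:tail}
The algorithm terminates almost surely, and $\Pr[\ell(x)\ge t]\le2d(4dp)^t$ for
every vertex $x$ and $t\ge1$.
\end{lemma}
\begin{proof}
Call $(y,j)$ a \emph{selection} if $y$ is selected in stage $j$, and call
$B(y,r)$ its ball. Draw an arc from $(y,j)$ to every selection $(y',j')$ with
$j'<j$ and $y'\in B(y,4r)$. If $j\ge2$, one of these arcs leads to stage $j-1$.
Otherwise, no label in $B(y,3r)$ changed in stage $j-1$, and so $y$ itself was
selected in that stage, a contradiction.

Suppose that $x$ is selected in a stage $j\ge t$. At least $t$ selections are
then reachable from $(x,j)$, counting itself. Define the depth of each as the
length of a longest path to it from $(x,j)$. Give each one other than $(x,j)$ a
parent, namely an in-neighbor of depth one less. Erasing the stage numbers leaves
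a rooted tree whose nodes are named by vertices.

Consider a selection $(y,j')$ in this tree and a vertex $z\in B(y,r)$. Every
earlier selection whose ball contains $z$ is in the tree and is deeper. Every
other node whose ball contains $z$ is later, and hence shallower. Thus the number
of times that the pointer of $z$ moved before stage $j'$ equals the number of
deeper nodes whose ball contains $z$. The tree alone therefore specifies, for
each node, the table entries under which its vertex is bad. These sets of entries
are disjoint, because a selection discards all the entries in its ball. Hence a
given tree with $m$ nodes arises with probability at most $p^m$.

There are at most $4^m$ shapes of rooted trees with $m$ nodes, and at most $d$
names for a node given the name of its parent. So $x$ is selected in some stage
$j\ge t$ with probability at most $\sum_{m\ge t}(4dp)^m\le2(4dp)^t$. This proves
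termination, as the smallest bad vertex is always selected. Finally, $x$ stays
bad until a vertex of $B(x,2r)$ is selected. A union bound over this ball proves
the inequality.
\end{proof}

\subsection{The Effect of an Update}

Fix an insertion or deletion of an edge $uv$. We compare the \emph{old} and
\emph{new} executions of the static algorithm, on the graphs before and after the
update, with the same tables. Both graphs are fixed in advance, so
\Cref{lem:tail} applies to each. Let $N(\rho)=B(u,\rho)\cup B(v,\rho)$; this set
is the same in both graphs.

Call $t\ge0$ \emph{quiet} if every $x\in N(4rt+3r)$ satisfies
\begin{itemize}
\item[(i)] $\ell^\old(x)\le t$, and
\item[(ii)] $x$ is not bad after $t$ stages of the new execution.
\end{itemize}
Let $\tau$ be the smallest quiet number, which exists almost surely, and set
$\rho=4r\tau$.

\begin{lemma}\label{lem:quiet}
The two executions always have the same pointers outside $N(\rho)$. Once $\tau$
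stages are complete, neither execution has a bad vertex in $N(\rho+3r)$ or moves
a pointer in $N(\rho+2r)$.
\end{lemma}
\begin{proof}
Through stage $\tau$, the first claim follows from \Cref{obs:local}. Suppose
that, after some stage $t\ge\tau$, the pointers agree outside $N(\rho)$ and none
in $N(\rho+2r)$ has moved since stage $\tau$ ended. A vertex outside $N(\rho+r)$
sees the same labeled ball in both executions. A vertex inside $N(\rho+r)$ is not
bad in the old execution, by (i). It is not bad in the new one either, by (ii),
since the labels in its ball have not changed.

The executions thus have the same bad vertices, and by (i) these lie outside
$N(\rho+3r)$. Their balls of radius $2r$ avoid $u$ and $v$. Hence stage $t+1$
selects the same vertices and advances the same pointers in both executions, and
none of these pointers is in $N(\rho+2r)$. The lemma follows by induction.
\end{proof}

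\subsection{Implementation Details and Analysis}

\begin{proof}[Proof of \Cref{thm:lll}]
Our output consists of the outcomes under the final labels of the static
algorithm on the current graph. We also store adjacency lists, each $\ell(x)$,
and a \emph{flag} on every vertex within distance $3r$ of some $x$ with
$\ell(x)>0$. Initially, all $\ell(x)$ are zero. In addition, we run the plain
algorithm on the first entries of the tables and count its rejected edges at each
vertex. An update is first passed to the plain algorithm, at expected cost
$O(T)$.

\emph{The case $\tau=0$.}
For $t=0$, condition (i) says that neither $u$ nor $v$ is flagged. Given (i),
condition (ii) says that the update creates no bad vertex in the plain algorithm.
So we recognize this case at no further asymptotic cost. By \Cref{lem:quiet}, no
final label or value $\ell(x)$ changes. No flag changes, as all $x$ with
$\ell(x)>0$ lie outside $N(3r)$. Both our outcomes and the plain outcomes can
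change only on edges within $N(r)$. On those edges the two coincide, before and
after the update, since no pointer in $N(2r)$ ever moves. We therefore copy the
changes made by the plain algorithm.

\emph{The case $\tau\ge1$.}
We find $\tau$ by testing $t=1,2,\ldots$ in turn. Condition (i) is read from the
stored values. For (ii), we run $t$ stages from scratch on the subgraph of the
new graph induced by $N(8rt+4r)$. By \Cref{obs:local}, this reproduces the first
$t$ stages of the new execution on $N(4rt+4r)$.

By \Cref{lem:quiet}, the last of these runs gives $\ell^\new$ on $N(\rho+3r)$ and
the final labels on $N(\rho+2r)$. From the labels we compute the outcomes at all
vertices of $N(\rho+r)$. A vertex outside $N(\rho+r)$ always sees the same
labeled ball in both executions, so it keeps its outcomes and its value of
$\ell$. Finally, we recompute the flags in $N(\rho+6r)$. All this takes
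$\Delta^{O(r\tau)}$ time.

If $\tau\ge t\ge1$, then $t-1$ is not quiet, so some $x\in N(4rt)$ has
$\ell^\old(x)\ge t$ or $\ell^\new(x)\ge t$. By \Cref{lem:tail}, the expected cost
of this case is at most
\[
  \sum_{t\ge1}\Delta^{O(rt)}\cdot2|N(4rt)|\cdot2d(4dp)^t
  \le\sum_{t\ge1}\bigl(\Delta^{O(r)}p\bigr)^t=O(1)
\]
when $K$ is large enough.

\emph{The rejected edges.}
We use the folklore greedy method. First, erase the colors of edges that are
deleted or no longer rejected. Then, for each newly rejected edge, draw colors
from $[3b]$ until one is free at both endpoints. Fewer than $2b$ colors are
blocked, so this takes constant expected time per changed outcome.
\end{proof}

\section{Dynamic $(1+\epsilon)\Delta$ edge coloring: $\poly(\Delta)$ update time}
\label{sec:nibble}

In this section, we express the nibble as a single local rule and obtain the
following.

\begin{theorem}\label{thm:small}
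There are constants $C_0$ and $\Delta_0$ such that, for $\Delta\ge\Delta_0$, a
proper edge coloring with at most $\Delta+C_0\sqrt\Delta\log^2\Delta$ colors can
be maintained with update time $\poly(\Delta)$.
\end{theorem}

\subsection{The Static Algorithm}

An \emph{item} is an edge of the graph or a \emph{slot} $(x,c)$, where $x$ is a
vertex and $c\in[\Delta]$. For each edge $xy$ and color $c\in[\Delta]$, form the
\emph{triple} $\{xy,(x,c),(y,c)\}$. A family of disjoint triples is a proper
partial edge coloring. Each edge lies in exactly $\Delta$ triples and each slot
in at most $\Delta$. As the graph is simple, two items lie in at most one common
triple.

Let $C$ be a large constant, and let $\Delta_0$ be large in terms of $C$. Set
\[
  A=C\log\Delta,\qquad s=1-\eu^{-3},\qquad \mu_i=s^{2i}\Delta,\qquad
  D_i=\lfloor\mu_i+A\sqrt{\mu_i}\rfloor.
\]
Let $k$ be the first index with $\mu_k<A^2$. Then $1\le k\le10\log\Delta$, and
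$A^2\le\mu_i\le D_i\le2\mu_i$ for $i<k$.

Initially, all items are \emph{live}. A triple is live if its three items are,
and $\deg_i(a)$ is the number of live triples containing $a$ at the start of
round $i$. Round $i=0,\ldots,k-1$ does the following, with $D=D_i$ and
$\sigma=(1-1/D)^{D-1}$.
\begin{enumerate}
\item Give each live item $a$ \emph{dummies} numbered $1,\ldots,D-\deg_i(a)$, or
none if $\deg_i(a)\ge D$. A dummy of $a$ contains only the item $a$. The live
triples and the dummies are the \emph{blocks}.
\item \emph{Mark} each block with probability $1/D$. For each live item, toss a
coin that shows heads with probability $\sigma^2$. All these choices are
independent.
\item A marked block \emph{fires} if it meets no other marked block and, in case
it is a dummy, the coin of its item shows heads. The items of fired blocks cease
to be live.
\end{enumerate}
The \emph{fate} of a live item in a round is the fired block containing it; if
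there is none, the item \emph{survives}. The fired triples of all rounds are
disjoint, and they define our partial coloring. All other edges are rejected.
Such an edge is either live at the end or \emph{wasted}, meaning that one of its
dummies fired.

\paragraph{Locality.}
The \emph{home} of a slot $(x,c)$ is $x$, and the home of an edge and of its
triples is its smaller endpoint. The label of $x$ holds, for every round, the
marks and coins of all potential items and triples with home $x$, and the marks
of the potential dummies of these items. Each is drawn when first read. A coin
can be simulated exactly by $2(D-1)$ uniform draws from $[D]$.

Say that two items in a common triple are one \emph{step} apart; their homes are
then equal or adjacent. Given the marks and coins, the fate of an item depends
only on which items within two steps of it are live. By induction, its history
during the first $i$ rounds is determined by the labeled ball of radius $2i+1$
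around its home. So the algorithm is a local rule of radius $r=2k+2$, evaluated
by direct simulation in time $\poly(\Delta^r)$. This polynomial, and hence $K$,
does not depend on $C$. We set the tolerance to
\[
  b=\bigl\lceil(5k+2)A\sqrt\Delta\bigr\rceil=O(\sqrt\Delta\log^2\Delta).
\]

The next observation drives both the failure bound and the update time.

\begin{observation}\label{obs:lipschitz}
With the coins fixed, adding one block to the set of marked blocks, or removing
one, changes the fates of at most $12$ items.
\end{observation}
\begin{proof}
Another block can start or stop firing only if it is the sole other marked block
through one of the items of this block. So at most four blocks start or stop
firing.
\end{proof}

\subsection{The Failure Probability}

We use one concentration bound, here and in \Cref{sec:split}. Let $X$ be a
function of finitely many independent \emph{trials} with finite ranges. A
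\emph{question} partitions the range of one trial and asks which part contains
its value. Questions may be chosen adaptively. The \emph{weight} of a question is
the probability, given the earlier answers, that it does not receive its most
likely answer.

\begin{lemma}\label{lem:concentration}
Suppose that changing one trial changes $X$ by at most $L$, and that some
strategy always determines $X$ with questions of total weight at most $W$. Then,
for $0\le z\le2LW$,
\[
  \Pr[|X-\E X|\ge z]\le2\exp\bigl(-z^2/(4L^2W)\bigr).
\]
\end{lemma}

The short proof is in \Cref{sec:concentration}. We now analyze a single round.

\begin{lemma}\label{lem:round}
Condition on the history before round $i$, and suppose that
$\deg_i(a)\le D=D_i$ for every live item $a$. In round $i$, the following hold.
\begin{itemize}
\item[(a)] Each live item survives with probability at most $s$.
\item[(b)] Two distinct live items both survive with probability $s^2\pm O(1/D)$.
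\item[(c)] Let $X$ be a function of the fates of at most $m$ live items that
changes by at most one when one fate changes. For $0\le\lambda\le\sqrt m$, we
have $\Pr[|X-\E X|\ge\lambda\sqrt m]\le2\exp(-\Omega(\lambda^2))$.
\end{itemize}
The implied constants are absolute.
\end{lemma}
\begin{proof}
Each live item lies in exactly $D$ blocks. A triple meets $3(D-1)$ other blocks
and a dummy meets $D-1$. Taking the coins into account, every block fires with
probability exactly $\sigma^3/D$. Hence each live item dies with probability
$\sigma^3$. Since $\eu^{-1}\le\sigma\le\eu^{-1}+O(1/D)$, this proves (a).

For (b), it suffices by inclusion--exclusion to show that distinct live items
$a,a'$ both die with probability $\sigma^6\pm O(1/D)$. We sum the probability
that $g$ and $g'$ both fire over the $D^2$ pairs of blocks $g\ni a$ and
$g'\ni a'$. At most one $g$ contains $a'$, and any other $g$ meets at most three
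blocks $g'$. So at most $4D$ pairs intersect. Among them, only a pair with $g=g'$
can contribute; there is at most one, and it contributes at most $1/D$. If $g$
and $g'$ are disjoint, the number $j$ of blocks that meet both is at most nine,
and the pair contributes $(\sigma^3/D)^2(1-1/D)^{-j}$. The sum is
$\sigma^6\pm O(1/D)$.

For (c), the trials are the marks and coins, and \Cref{obs:lipschitz} gives
$L=12$. For each of the items in question, ask for its coin and for the marks of
its $D$ blocks. If exactly one of them is marked and it is a triple, also ask for
the marks of the at most $2D$ blocks through its other two items. This determines
the fate of the item. A question about a mark has weight at most $1/D$, so
\Cref{lem:concentration} applies with $W=4m$.
\end{proof}

By locality, we need to follow the whole process only on small graphs, where a
union bound suffices.

\begin{lemma}\label{lem:invariants}
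Suppose that the graph has at most $\Delta^{3r}$ vertices. With probability at
least $1-\Delta^{-Kr}$, the following invariants hold after $i$ rounds, for every
$0\le i\le k$.
\begin{enumerate}
\item Every live item $a$ satisfies
$|\deg_i(a)-s^{2i}\deg_0(a)|\le A\sqrt{\mu_i}$. In particular,
$\deg_i(a)\le D_i$.
\item Every vertex has at most $s^i\Delta+A\sqrt\Delta$ live edges.
\item Every vertex has at most $5iA\sqrt\Delta$ wasted edges.
\end{enumerate}
\end{lemma}
\begin{proof}
The invariants hold for $i=0$. Condition on a history in which they hold for some
$i<k$, and put $\eta=(s-s^2)/2$. We consider three kinds of counts in round $i$.

For a live item $a$, let $X_a$ count the live triples through $a$ whose other two
items survive. If $a$ survives, then $X_a=\deg_{i+1}(a)$. These other items are
all distinct, and there are at most $2D_i\le4\mu_i$ of them. By
\Cref{lem:round}(b), $\E X_a=s^2\deg_i(a)\pm O(1)$.

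For a vertex $x$, let $Y_x$ count its live edges that survive. By
\Cref{lem:round}(a), $\E Y_x\le s^{i+1}\Delta+sA\sqrt\Delta$.

Finally, let $Y'_x$ count the edges at $x$ wasted in this round. Since
$s^i\Delta=\sqrt{\mu_i\Delta}\ge A\sqrt\Delta$, the vertex has at most
$2\sqrt{\mu_i\Delta}$ live edges. Each has $\deg_0=\Delta$, so by invariant~1 it
has at most $2A\sqrt{\mu_i}$ dummies. Each dummy is marked with probability at
most $1/\mu_i$. Thus $\E Y'_x\le4A\sqrt\Delta$.

By \Cref{lem:round}(c), each $X_a$ is within $\eta A\sqrt{\mu_i}$ of its mean,
and each $Y_x$ and $Y'_x$ is within $\eta A\sqrt\Delta$ of its mean, except with
probability $2\exp(-\Omega(A^2))$ per count. If all these bounds hold, then
\[
  |X_a-s^{2i+2}\deg_0(a)|\le(s^2+\eta)A\sqrt{\mu_i}+O(1)
  \le sA\sqrt{\mu_i}=A\sqrt{\mu_{i+1}},
\]
which is invariant~1 for $i+1$. Invariants~2 and~3 follow from $s+\eta\le1$.

The graph has at most $\Delta^{4r}$ items, so there are at most $\Delta^{5r}$
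counts over all rounds. The probability that an invariant ever fails is therefore
at most $2\Delta^{5r}\exp(-\Omega(C^2\log^2\Delta))$. As
$r\le20\log\Delta+2$, this is at most $\Delta^{-Kr}$ for large enough $C$.
\end{proof}

\subsection{The Dynamic Algorithm}

It remains to maintain the nibble under labels that never change.

\begin{lemma}\label{lem:plain}
The rule has a plain algorithm with update time $\poly(\Delta)$.
\end{lemma}
\begin{proof}
We store the history of every item. The histories of the slots of an isolated
vertex are computed, in $\poly(\Delta)$ time, just before it receives its first
edge. Fix an update $uv$, and compare the runs on the old and new graphs. In the
graph that lacks $uv$, regard $uv$ as an item that is never live. Call an item
\emph{dirty} in round $i$ if it is live at the start of that round in exactly one
run. Let $Z_i$ be the number of these items, so $Z_0=1$.

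We process the rounds in order. In round $i$, we recompute the fates of all items
within two steps of a dirty item, since no other fate can differ. This takes
$Z_i\cdot\poly(\Delta)$ time and identifies the dirty items of the next round. As
$k\le10\log\Delta$, it suffices to prove that $\E Z_i\le37^i+1$.

Dirty items have their homes in $N(r)=B(u,r)\cup B(v,r)$, and the histories of
items with such homes are determined inside $N(2r)$. Deleting all vertices
outside $N(2r)$ thus leaves each $Z_i$ unchanged. We may therefore assume that
both graphs have at most $\Delta^{3r}$ vertices. Let $I_i$ indicate that both
runs satisfy the invariants of \Cref{lem:invariants} for $0,\ldots,i$.

Condition on a history before round $i$ with $I_i=1$, and count the blocks of
round $i$ that are present in only one run. At most $D_iZ_i$ of them contain a
dirty item, and these include all the triples among them. The others are dummies
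of items that are live in both runs. The number of such dummies at an item is the
difference between its two degrees. Each triple present in only one run
contributes to this difference at no more than two such items. In total, at most
$3D_iZ_i$ blocks are present in only one run.

The marks of round $i$ are independent of the history, so in expectation at most
$3Z_i$ of these blocks are marked. Passing from one set of marked blocks to the
other, one block at a time, \Cref{obs:lipschitz} shows that at most $36Z_i$
further items become dirty in expectation. Since $I_{i+1}\le I_i$, we get
$\E[Z_{i+1}I_{i+1}]\le37\,\E[Z_iI_i]$, and so $\E[Z_iI_i]\le37^i$. Finally,
\Cref{lem:invariants} gives $\E[Z_i(1-I_i)]\le\Delta^{4r}\cdot2\Delta^{-Kr}\le1$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:small}]
Whether $x$ is bad depends only on the labeled subgraph induced by $B(x,r)$, to
which \Cref{lem:invariants} applies. We have
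$s^k\Delta=\sqrt{\mu_k\Delta}<A\sqrt\Delta$. Hence invariants~2 and~3 for $i=k$
leave at most $(5k+2)A\sqrt\Delta\le b$ rejected edges at $x$, and the failure
probability is at most $\Delta^{-Kr}$. By \Cref{lem:plain,thm:lll}, we can
maintain a proper coloring with $\Delta+3b$ colors with update time
$\poly(\Delta)$.
\end{proof}

\section{Dynamic $(1+\epsilon)\Delta$ edge coloring: $\poly(1/\epsilon)$ update time}
\label{sec:split}

In this section, we reduce the degree to $\poly(1/\epsilon)$ in one step and
finish the proof.

\subsection{Lossy Splitting}

\begin{lemma}\label{lem:split}
Let $\delta>0$ be at most a sufficiently small absolute constant. Let
$D=\lceil\delta^{-3}\rceil$, $\Delta\ge D^5$, and
$F=\lceil(1+\delta)\Delta/D\rceil$. With update time $O(D)$, we can maintain a
partition of the edges into $F$ subgraphs of maximum degree at most $D$ and a
remainder that is properly colored with at most $30\delta\Delta$ colors.
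\end{lemma}
\begin{proof}
Each edge has an independent uniform \emph{class} in $[F]$, held in the label of
its smaller endpoint. The \emph{load} of $(x,j)$ is the number of edges of class
$j$ at $x$. An edge is rejected if its class has load greater than $D$ at either
endpoint; otherwise, its outcome is its class. This is a local rule of radius
$2$, and the accepted edges of each class have maximum degree at most $D$. Take
the tolerance $b=\lceil9\delta\Delta\rceil\le10\delta\Delta$. We check the two
hypotheses of \Cref{thm:lll}.

\emph{The plain algorithm.}
Keep the load of each $(x,j)$ and a list of its edges. An update changes two
loads by one. A load affects the other edges only when it passes between $D$ and
$D+1$, and then it affects at most $D$ of them. So the update time is $O(D)$.

\emph{The failure probability.}
Fix an edge and one of its endpoints. The number of other edges there with the
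same class is binomial, with mean and variance at most
$\Delta/F\le D/(1+\delta)\le D-\delta D/2$. By Chebyshev's inequality, it reaches
$D$ with probability at most $D/(\delta D/2)^2\le4\delta$. Thus the number $X$ of
rejected edges at a vertex $x$ satisfies $\E X\le8\delta\Delta$.

We apply \Cref{lem:concentration} with the classes as trials. Changing one class
changes four loads by one, and hence changes $X$ by at most $4D+1\le5D$. To
determine $X$, first ask for the class of each edge at $x$, at total weight at
most $\Delta$. Then, for each edge $xy$ and each other edge $f$ at $y$, ask
whether $f$ has the class of $xy$. Such an $f$ is not incident to $x$ and is
asked about at most twice. So each of these at most $\Delta^2$ questions has
weight at most $1/(F-1)\le2D/\Delta$. With $L=5D$ and $W=3D\Delta$, we obtain
\[
  \Pr[X>b]\le2\exp\left(-\frac{\delta^2\Delta}{300D^3}\right)
  \le2\exp\left(-\frac{\Delta^{1/5}}{300}\right)\le\Delta^{-2K}.
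\]
The second inequality uses $\delta^2\ge1/D$ and $D\le\Delta^{1/5}$. The third
holds because $\Delta\ge\delta^{-15}$ is large.
\end{proof}

\subsection{The Dynamic Algorithm}

\begin{proof}[Proof of \Cref{thm:main}]
Set $\Delta_\epsilon=C_1\epsilon^{-2}\log^4(2/\epsilon)$. For a large enough
constant $C_1$, every $\Delta\ge\Delta_\epsilon$ satisfies $\Delta\ge\Delta_0$
and $C_0\sqrt\Delta\log^2\Delta\le\epsilon\Delta$. Let $\delta=c_0\epsilon$ for a
small constant $c_0\le1/35$, and let $D=\lceil\delta^{-3}\rceil$. If
$\Delta<D^5$, then \Cref{thm:small} already has update time $\poly(1/\epsilon)$.

Otherwise, maintain the partition of \Cref{lem:split}. Color each of its $F$
subgraphs by a separate copy of the algorithm of \Cref{thm:small}, with degree
bound $D$, its own palette, and its own randomness. For small $c_0$, we have
$D\ge\Delta_0$ and $C_0\sqrt D\log^2D\le D^{2/3}\le\delta D$. Since
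$D\le\delta\Delta$, the total number of colors is at most
\[
  F(1+\delta)D+30\delta\Delta
  \le(1+2\delta)(1+\delta)\Delta+30\delta\Delta
  \le(1+35\delta)\Delta\le(1+\epsilon)\Delta.
\]

An input update causes $O(D)$ changes to the partition in expectation. We pass
them to the copies one at a time, deletions first, so that all degrees in the
subgraphs stay at most $D$. Conditional on the randomness of the partition, every
copy receives a fixed update sequence, and so each change costs $\poly(D)$
expected time. The update time is therefore $\poly(D)=\poly(1/\epsilon)$.
\end{proof}

\section{Proof of the Concentration Bound}\label{sec:concentration}

\begin{proof}[Proof of \Cref{lem:concentration}]
Let $Y_j$ be the change in the conditional expectation of $X$ caused by the $j$th
answer, and let $w_j$ be the weight of the $j$th question. Both are zero once the
strategy has stopped. Thus $X-\E X=\sum_jY_j$ and $\sum_jw_j\le W$.

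Condition on the first $j-1$ answers. Each of them restricts a single trial, so
the trials remain independent. The $j$th answer changes the distribution of only
one trial, and so any two possible values of $Y_j$ differ by at most $L$. As
$Y_j$ has mean zero, $|Y_j|\le L$. Moreover, $Y_j$ takes one fixed value with
probability at least $1-w_j$, so its variance is at most $L^2w_j$.

For $|\theta|\le1/L$, the inequality $\eu^y\le1+y+y^2$ on $[-1,1]$ now shows that
$\exp(\theta Y_j-\theta^2L^2w_j)$ has conditional expectation at most one. The
product of these variables over $j$ then has expectation at most one, and hence
\[
  \E\exp\bigl(\theta(X-\E X)\bigr)\le\exp(\theta^2L^2W).
\]
Markov's inequality with $\theta=\pm z/(2L^2W)$ bounds the two tails.
\end{proof}

\section{AI Statement}

This paper, including its proofs, was produced by an AI system (Claude). It has
not been refereed or formally verified.

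\begin{thebibliography}{BCPS24}

\bibitem[AGI20]{AGI20}
D.~Achlioptas, T.~Gouleakis, and F.~Iliopoulos.
Simple local computation algorithms for the general Lov\'asz Local Lemma.
In \emph{SPAA}, 2020. arXiv:1809.07910.

\bibitem[AKS97]{AKS97}
N.~Alon, J.-H.~Kim, and J.~Spencer.
Nearly perfect matchings in regular simple hypergraphs.
\emph{Israel Journal of Mathematics}, 100:171--187, 1997.

\bibitem[BCPS24]{BCPS24}
S.~Bhattacharya, M.~Costa, N.~Panski, and S.~Solomon.
Nibbling at long cycles: Dynamic (and static) edge coloring in optimal time.
In \emph{SODA}, 2024. arXiv:2311.03267.

\bibitem[BGW21]{BGW21}
S.~Bhattacharya, F.~Grandoni, and D.~Wajc.
Online edge coloring algorithms via the nibble method.
In \emph{SODA}, 2021. arXiv:2010.16376.

\bibitem[CHL+20]{CHL20}
Y.-J.~Chang, Q.~He, W.~Li, S.~Pettie, and J.~Uitto.
Distributed edge coloring and a special case of the constructive Lov\'asz Local
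Lemma. \emph{ACM Transactions on Algorithms}, 16(1), 2020. arXiv:1708.04290.

\bibitem[Chr23]{Chr23}
A.~B.~G.~Christiansen.
The power of multi-step Vizing chains. In \emph{STOC}, 2023.

\bibitem[CPS17]{CPS17}
K.-M.~Chung, S.~Pettie, and H.-H.~Su.
Distributed algorithms for the Lov\'asz Local Lemma and graph coloring.
\emph{Distributed Computing}, 30(4), 2017.

\bibitem[DHZ19]{DHZ19}
R.~Duan, H.~He, and T.~Zhang.
Dynamic edge coloring with improved approximation. In \emph{SODA}, 2019.

\bibitem[GP26]{GP26}
M.~Ghaffari and S.~Peng.
Constant-time dynamic edge coloring via dynamic splitting and LLL.
arXiv:2611.06611, 2026.

\bibitem[HMN22]{HMN22}
M.~M.~Halld\'orsson, Y.~Maus, and A.~Nolin.
Fast distributed vertex splitting with applications. In \emph{DISC}, 2022.

\bibitem[HMR+26]{HMR26}
B.~Haeupler, S.~Mitrovi\'c, S.~Ramachandran, W.-H.~Sheu, and R.~Tarjan.
Dynamic construction of the Lov\'asz Local Lemma. arXiv:2604.20836, 2026.

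\bibitem[Kah96]{Kah96}
J.~Kahn. Asymptotically good list-colorings.
\emph{Journal of Combinatorial Theory, Series A}, 73(1), 1996.

\bibitem[KLS+22]{KLS22}
J.~Kulkarni, Y.~P.~Liu, A.~Sah, M.~Sawhney, and J.~Tarnawski.
Online edge coloring via tree recurrences and correlation decay.
In \emph{STOC}, 2022.

\bibitem[MR00]{MR00}
M.~Molloy and B.~Reed. Near-optimal list colorings.
\emph{Random Structures \& Algorithms}, 17, 2000.

\bibitem[MT10]{MT10}
R.~A.~Moser and G.~Tardos.
A constructive proof of the general Lov\'asz Local Lemma.
\emph{Journal of the ACM}, 57(2), 2010. arXiv:0903.0544.

\bibitem[R\"od85]{Rod85}
V.~R\"odl. On a packing and covering problem.
\emph{European Journal of Combinatorics}, 6(1), 1985.

\end{thebibliography}

\end{document}
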